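\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\calclayout
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Nm}{\operatorname{N}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\Lp}{L_p}

\title[Class tower groups of Galois number fields]
{Prescribed $p$-Class Tower Groups over Galois Number Fields:\\
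Between the Theorems of Yahagi and Ozaki}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R32; Secondary 11R29, 11R37, 20D15}
\keywords{$p$-class field tower, Galois number field, tame ramification,
Minkowski unit, automorphisms of $p$-groups}

\begin{document}

\begin{abstract}
Yahagi realized every finite abelian $p$-group as the $p$-class group
of a cyclic number field.  Ozaki realized every finite $p$-group as the
$p$-class tower group of some number field.  We show, for odd $p$, that
the field in Ozaki's theorem can almost never be chosen Galois over
$\Q$.  The obstruction already appears in the quotient of $p$-class
two, whether or not the tower is finite.  Two Galois steps, however,
always suffice: every finite $p$-group is the $p$-class tower group of
a cyclic extension of a cyclic field.  This follows from a realization
theorem over a fixed field $k$.  If $p\nmid h(k)$,
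$\mu_p\not\subset k$ and the unit rank of $k$ exceeds
$\binom{n+1}{2}$, then every group of order $p^n$ is the Galois group
of the maximal $p$-extension of $k$ unramified outside $n$ suitable
tame primes.  The bound on the unit rank is asymptotically sharp.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

There are two basic realization theorems for unramified $p$-extensions
of number fields.  Yahagi showed that each finite abelian $p$-group is
the $p$-class group of a number field, and his fields are cyclic over
$\Q$ \cite{Yahagi}.  Ozaki obtained a nonabelian counterpart
\cite{Ozaki}.  Write $\Lp(F)$ for the maximal unramified pro-$p$
extension of a number field $F$, and
\[
 \cG_F=\Gal(\Lp(F)/F)
\]
for the $p$-class tower group.  Ozaki's theorem says that each finite
$p$-group $G$ is isomorphic to some $\cG_F$.

The known proofs of Ozaki's theorem lose the Galois property of
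Yahagi's fields.  They reach $F$ through a chain of cyclic extensions
whose length is not bounded independently of $G$.  The construction of
Hajir, Maire and Ramakrishna takes about $\log_p|G|$ steps \cite{HMR};
Maire and Sankara treat a variant with split primes
\cite{MaireSankara}.  Kim starts from a cyclic field and takes one
further step for each layer of the Frattini series of $G$ \cite{Kim}.
This leaves the question whether one step is enough, that is, whether
every finite $p$-group is the tower group of a number field Galois over
$\Q$.  We know of no earlier answer.  We prove that one step is almost
never enough and that two steps always are.

For a pro-$p$ group $H$, the lower $p$-central series is given by
\[
 P_1(H)=H,\qquad P_{i+1}(H)=P_i(H)^p[P_i(H),H],
\]
and $H$ has $p$-class at most $c$ if $P_{c+1}(H)=1$.  Let $\cA(d,c)$ be
the finite set of isomorphism classes of $p$-groups of generator rank
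$d$ and $p$-class at most $c$.  Let
\[
 \cA_m(d,c)\subset\cA(d,c)
\]
consist of the groups isomorphic to $\cG_F/P_{c+1}(\cG_F)$ for some
number field $F$ which is Galois over a subfield of degree at most $m$.
There is no restriction on the degree of $F$ or on its Galois group,
and $\cG_F$ may be infinite.  Fields Galois over $\Q$ are the case
$m=1$.

\begin{theorem}\label{thm:main}
Let $p$ be an odd prime.
\begin{enumerate}
\item For all $c\geq2$ and $m\geq1$,
\[
 \lim_{d\to\infty}\frac{|\cA_m(d,c)|}{|\cA(d,c)|}=0.
\]
In particular, the proportion of groups in $\cA(d,c)$ which are
$p$-class tower groups of Galois number fields tends to zero.
\item For every finite $p$-group $G$ there are number fields
$k\subset F$, with $k/\Q$ and $F/k$ both cyclic, such that
$\cG_F\simeq G$.
\end{enumerate}
\end{theorem}

Thus the abelianization of the tower group of a Galois field is
arbitrary, while its quotient of $p$-class two is far from arbitrary.
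In part (2), if $G$ has order $p^n$ and exponent $p^e$, then $k$ may be
any layer of the cyclotomic $\Z_p$-extension of $\Q$ of degree greater
than $\binom{n+e+1}{2}+1$, and $[F:k]=p^e$.

Part (2) rests on a result in which the base field does not move.  Call
a finite set $S$ of finite primes of $k$ \emph{tame} if
$\Nm v\equiv1\pmod p$ for all $v\in S$.  Let $k_S$ be the maximal
pro-$p$ extension of $k$ unramified outside $S$, and put
\[
 G_{k,S}=\Gal(k_S/k),\qquad r(k)=r_1(k)+r_2(k)-1.
\]
Over $\Q$, finite groups of this kind were computed by Boston and
Leedham-Green \cite{BLG}, and Boston and Ellenberg proposed a heuristic
for their distribution \cite{BE}.

\begin{theorem}\label{thm:tame}
Let $p$ be an odd prime, and let $k$ be a number field with
$p\nmid h(k)$ and $\mu_p\not\subset k$.  If
\begin{equation}\label{eq:rank-hypothesis}
 r(k)>\binom{n+1}{2},
\end{equation}
then every group of order $p^n$ is isomorphic to $G_{k,S}$ for some
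tame set $S$ of $n$ primes.
\end{theorem}

The group $(\Z/p\Z)^n$ cannot occur unless $r(k)\geq\binom n2$, so
\eqref{eq:rank-hypothesis} has the correct leading term.  We do not
treat $p=2$, and we do not classify the exceptional groups which occur
over Galois fields.

The proof of Theorem~\ref{thm:main}(1) uses the theorem of Helleloid
and Martin that the automorphisms of most $p$-groups act trivially on
the Frattini quotient \cite{HM}.  As in Fr\"ohlich's theory of central
extensions \cite{Frohlich}, we then compare a large supply of
commutators with the few relations provided by ramified primes.  The
proof of Theorem~\ref{thm:tame} combines the Scholz--Reichardt method
\cite[Chapter~2]{Serre} with the use of Minkowski units developed in
\cite{Ozaki,HMR}, and it borrows from \cite{Kim} a way of prescribing
residue maps on units.

Section~\ref{sec:preliminaries} collects the results we quote.
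Section~\ref{sec:obstruction} establishes the obstruction for Galois
fields.  Sections~\ref{sec:units} and~\ref{sec:construction} show how to
enlarge a finite group $G_{k,S}$ by adding one prime.  Both theorems are
proved in Section~\ref{sec:proofs}, and Section~\ref{sec:application}
discusses the sharpness of Theorem~\ref{thm:tame}.

\section{Preliminary results}\label{sec:preliminaries}

The prime $p$ is odd from now on.  Subgroups of profinite groups are
closed and homomorphisms are continuous.  For a pro-$p$ group $H$ we
write $\Phi(H)=P_2(H)$ and
\[
 h^i(H)=\dim_{\Fp}H^i(H,\Fp),
\]
so that $h^1(H)$ and $h^2(H)$ are the numbers of generators and
relations in a minimal presentation.  The absolute Galois group of a
field $k$ is denoted by $\Gal_k$.  For each place $v$ of a number field
$k$ we fix an embedding $\Gal_{k_v}\subset\Gal_k$.

\subsection{Generators and relations}

\begin{lemma}\label{lem:shafarevich}
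Let $S$ be a tame set of primes of a number field $k$, and put
$\varepsilon(k)=\dim_{\Fp}\cO_k^\times/\cO_k^{\times p}$.  Then
\[
 |S|\leq h^1(G_{k,S})+\varepsilon(k),
 \qquad
 h^2(G_{k,S})\leq h^1(G_{k,S})+\varepsilon(k).
\]
Moreover $\varepsilon(k)\leq[k:\Q]$, and $\varepsilon(k)=r(k)$ if
$\mu_p\not\subset k$.
\end{lemma}

\begin{proof}
Let $\beta$ be the dimension of the subgroup of
$k^\times/k^{\times p}$ formed by the elements which generate the
$p$th power of an ideal and are local $p$th powers at all $v\in S$.
The formulas of Shafarevich and Koch read
\[
 h^1(G_{k,S})=|S|+\beta-\varepsilon(k),
 \qquad
 h^2(G_{k,S})\leq|S|+\beta;
\]
see \cite[Chapter~11]{Koch} or \cite[Section~2.2]{HMR}.  They give both
inequalities.  The last assertion follows from Dirichlet's unit
theorem.
\end{proof}

\begin{lemma}\label{lem:finite-groups}
If $Q$ is a group of order $p^j$, then $h^2(Q)\leq\binom{j+1}{2}$, and
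$H_2(Q,\Z)$ is generated by $h^2(Q)-h^1(Q)$ elements.
\end{lemma}

\begin{proof}
The second assertion follows from the universal coefficient theorem.
A power-commutator presentation of $Q$ has $j$ generators and
$j+\binom j2$ relations.  Hence $h^2(Q)-h^1(Q)\leq\binom j2$ and
$h^1(Q)\leq j$, which gives the first; see also
\cite[Lemma~2.1]{Kim}.
\end{proof}

\subsection{Counting \texorpdfstring{$p$}{p}-groups}

We call a finite $p$-group $G$ \emph{asymmetric} if
\begin{enumerate}
\item[(A1)] every automorphism of $G$ acts trivially on $G/\Phi(G)$;
\item[(A2)] every $g\in G$ with $[g,G]\subset P_3(G)$ lies in $\Phi(G)$.
\end{enumerate}

Let $\ell_i(d)$ be the dimension of the degree-$i$ part of the free Lie
algebra on $d$ generators.  It is nondecreasing in $d$, and Witt's
formula gives $\ell_i(d)=d^i/i+O_i(d^{i-1})$.  Let $\cF$ be the free
pro-$p$ group of rank $d$.  For $c\geq2$, the space
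\[
 W=P_c(\cF)/P_{c+1}(\cF)
\]
has dimension $w=\ell_1(d)+\cdots+\ell_c(d)$ and carries an action of
$\GL_d(\Fp)$.  Each subspace $Y\subset W$ defines a group
\[
 G_Y=\bigl(\cF/P_{c+1}(\cF)\bigr)/Y\ \in\ \cA(d,c).
\]
We need the following form of \cite[Theorems~1.2--1.4]{HM}.

\begin{theorem}[Helleloid--Martin]\label{thm:HM}
Two groups $G_Y$ and $G_{Y'}$ are isomorphic if and only if $Y$ and
$Y'$ lie in the same $\GL_d(\Fp)$-orbit.  The group $G_Y$ satisfies
\textup{(A1)} if and only if $Y$ has trivial stabilizer.  The
proportion of $\cA(d,c)$ formed by the groups $G_Y$ satisfying
\textup{(A1)} tends to $1$ when $c\geq2$ is fixed and $d\to\infty$, and
also when $d\geq5$ is fixed and $c\to\infty$.
\end{theorem}

\begin{lemma}\label{lem:counting}
Fix $c\geq2$ and $B>0$.  As $d\to\infty$, the proportion of groups
$G\in\cA(d,c)$ which are asymmetric and satisfy
\begin{equation}\label{eq:small-order}
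 \log_p|G|<\frac{d^c}{c}-Bd^{c-1}
\end{equation}
tends to $1$.  For fixed $d\geq5$, the proportion of asymmetric groups
in $\cA(d,c)$ tends to $1$ as $c\to\infty$.
\end{lemma}

\begin{proof}
The commutator embeds $\bigwedge^2(\cF/\Phi(\cF))$ in
$P_2(\cF)/P_3(\cF)$.  Hence every $G_Y$ satisfies (A2) when $c\geq3$ and
$d\geq2$.  The second assertion now follows from
Theorem~\ref{thm:HM}.

For the first, call $Y$ bad if $G_Y$ violates (A2) or
\eqref{eq:small-order}.  An orbit with trivial stabilizer has
$|\GL_d(\Fp)|$ elements, and no orbit has more.  By
Theorem~\ref{thm:HM}, it is therefore enough to show that the
proportion of bad subspaces tends to zero.  The total number of
subspaces is at least $p^{\lfloor w^2/4\rfloor}$, and $w\sim d^c/c$.

We have $\log_p|G_Y|=d^c/c+O_c(d^{c-1})-\dim Y$.  So if
\eqref{eq:small-order} fails, then $Y$ is spanned by $B'd^{c-1}$
vectors, for an integer $B'$ depending only on $B$ and $c$.  There are
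at most $p^{B'wd^{c-1}}$ such subspaces, a negligible number.

Condition (A2) remains to be considered for $c=2$.  If it fails, then
$Y$ contains the $(d-1)$-dimensional space $[x,\cF]$ for some nonzero
$x\in\cF/\Phi(\cF)$.  A space of dimension $a$ has at most
$4p^{i(a-i)}$ subspaces of dimension $i$.  The number of these $Y$ is
thus at most
\[
 4(w+1)\,p^{\,d+(w-d+1)^2/4},
\]
which is again negligible.
\end{proof}

\subsection{Prescribing a residue map}

Let $K/k$ be a finite Galois $p$-extension with group $Q$, and let $S$
be a finite set of finite primes of $k$.  Write $\cO_{K,S}^\times$ for
the group of elements of $K^\times$ which are units outside the primes
above $S$.  Put
\begin{equation}\label{eq:R-and-U}
 R=(\Z/p^2\Z)[Q],\qquad
 U=\cO_{K,S}^\times/\cO_{K,S}^{\times p^2}.
\end{equation}
The next lemma is a version modulo $p^2$ of \cite[Lemma~2.2]{Kim}.  We
need primes whose norm is congruent to $1$ modulo a high power of $p$.

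\begin{lemma}\label{lem:chebotarev}
Assume that $\mu_p\not\subset k$.  Let $\lambda:U\to R$ be $R$-linear
and let $N\geq2$.  There are infinitely many primes $q$ of $k$, split
completely in $K(\mu_{p^N})$, for which one can choose a prime
$\fq\mid q$ of $K$ and a surjection
$\log_\fq:(\cO_K/\fq)^\times\to\Z/p^2\Z$ with
\begin{equation}\label{eq:residue-map}
 \lambda(x)=\sum_{g\in Q}\log_\fq(g^{-1}x)\,g
 \qquad(x\in\cO_{K,S}^\times).
\end{equation}
\end{lemma}

\begin{proof}
Let $f(x)$ be the coefficient of $1$ in $\lambda(x)$.  By
$R$-linearity, the coefficient of $g$ is $f(g^{-1}x)$.  It suffices to
arrange that $\log_\fq=f$ on $\cO_{K,S}^\times$.

Put $K'=K(\mu_{p^N})$.  As $K/k$ is a $p$-extension, we have
$\mu_p\not\subset K$.  So the abelian group $\Gal(K'/K)$ contains an
element acting on $\mu_{p^2}$ by a scalar not congruent to $1$ modulo
$p$.  It follows that $H^1(\Gal(K'/K),\mu_{p^2})=0$, and hence that $U$
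embeds in $K'^\times/K'^{\times p^2}$.  Fix a generator $\zeta$ of
$\mu_{p^2}$.  By Kummer theory, the field $K''=K'(\sqrt[p^2]{U})$ has a
$K'$-automorphism $\sigma$ which multiplies $\sqrt[p^2]{x}$ by
$\zeta^{f(x)}$ for all $x$.

The extension $K''/k$ is Galois.  By Chebotarev's theorem, infinitely
many primes $\mathfrak Q$ of $K''$, lying above neither $S$ nor $p$,
have Frobenius $\sigma$ over $k$.  Let $q$ and $\fq$ lie below
$\mathfrak Q$.  Then $q$ splits completely in $K'$, and the congruence
\[
 x^{(\Nm q-1)/p^2}\equiv\zeta^{\log_\fq(x)}\pmod{\mathfrak Q}
\]
defines the required surjection.
\end{proof}

\section{The obstruction for Galois fields}\label{sec:obstruction}

In this section $F/k$ is a Galois extension of number fields with
$[k:\Q]\leq m$.  Then $\Lp(F)/k$ is Galois as well.  Fix $c\geq2$ and
put
\[
 \Pi=\Gal(\Lp(F)/k),\qquad
 G=\cG_F/P_{c+1}(\cG_F),\qquad d=h^1(G).
\]
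We shall see that if $G$ is asymmetric, then $\cG_F$ has a quotient
with nearly $d$ generators and at most $3d$ relations, however large
the unit rank of $F$ may be.

\subsection{A tame quotient}

Let $e_v$ be the ramification index of a finite prime $v$ in $F/k$, and
put
\[
 S=\{v:\Nm v\equiv1\ (\mathrm{mod}\ p),\ p\mid e_v\}.
\]
For $v\in S$, let $\tau_v$ generate an inertia group at $v$ in
$G_{k,S}$.  Let $\Omega$ be the quotient of $G_{k,S}$ by the normal
closure of the elements $\tau_v^{e_v}$.  Write $\Omega=\Gal(M/k)$ and
$s=h^1(\Omega)$.

\begin{lemma}\label{lem:tame-quotient}
The field $M$ lies in $\Lp(F)$.  It contains every abelian $p$-extension
of $k$ inside $\Lp(F)$ which is unramified above $p$.  Moreover,
\begin{equation}\label{eq:few-relations}
 h^2(\Omega)\leq2s+2m.
\end{equation}
\end{lemma}

\begin{proof}
The extension $M/k$ is tamely ramified, and its ramification index at
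each $v$ divides $e_v$.  By Abhyankar's lemma, $MF/F$ is unramified at
the finite primes.  It is unramified at infinity because $p$ is odd.
Hence $M\subset\Lp(F)$.

Let $M'/k$ be an abelian $p$-extension inside $\Lp(F)$, unramified
above $p$.  Its ramification index at $v$ divides $e_v$, and it can
ramify at $v$ only if $\Nm v\equiv1\pmod p$.  So $M'\subset k_S$, and
each $\tau_v^{e_v}$ fixes $M'$.  Thus $M'\subset M$.

The elements $\tau_v^{e_v}$ lie in $\Phi(G_{k,S})$.  Therefore
$s=h^1(G_{k,S})$ and $h^2(\Omega)\leq h^2(G_{k,S})+|S|$.  Now apply
Lemma~\ref{lem:shafarevich}.
\end{proof}

Thus $\Omega$ is a quotient of $\Pi$.  Let $H$ be the image of $\cG_F$
in $\Omega$.  Let $V$ be the image of $H$ in $T=\Omega/\Phi(\Omega)$,
and put $u=\dim_{\Fp}V$.  Clearly $u\leq\min(d,s)$.

\begin{lemma}\label{lem:two-inequalities}
If $G$ is asymmetric, then
\[
 u\geq d-2m,
 \qquad
 u(s-u)\leq h^2(\Omega).
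\]
\end{lemma}

\begin{proof}
The group $\Pi$ acts on $G$ by conjugation.  By (A1) it acts trivially
on $G/P_2(G)$, and hence also on $P_2(G)/P_3(G)$.  We therefore have a
homomorphism
\[
 \theta:\Pi\longrightarrow
 \Hom\bigl(G/P_2(G),\,P_2(G)/P_3(G)\bigr),
 \qquad
 \theta(\gamma)(g)=\gamma g\gamma^{-1}g^{-1}.
\]
Its target is elementary abelian, and (A2) says that $\theta(\cG_F)$
has dimension $d$.

By local class field theory, the image under $\theta$ of an inertia
group at $v\mid p$ has dimension at most $[k_v:\Q_p]+1$.  These images
span a subspace $I$ of dimension at most $2m$.  By
Lemma~\ref{lem:tame-quotient}, the map $\Pi\to\theta(\Pi)/I$ factors
through $T$.  The image of $\cG_F$ in $\theta(\Pi)/I$ has dimension at
least $d-2m$, and the first inequality follows.

Choose a minimal presentation
\begin{equation}\label{eq:presentation}
 1\longrightarrow D\longrightarrow\cF_s\longrightarrow\Omega
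 \longrightarrow1,
\end{equation}
where $\cF_s$ is free on $x_1,\ldots,x_u,y_1,\ldots,y_{s-u}$ and the
$x_i$ map into $H$.  Let $\overline\cF$ be the largest quotient of
$\cF_s$ of exponent $p$ and nilpotency class at most two.  Since $p$ is
odd, $\Phi(\overline\cF)=\bigwedge^2T$.  The image $\overline D$ of $D$
lies in this central subgroup, so $\dim\overline D\leq h^2(\Omega)$.

Since $\Pi$ acts trivially on $\cG_F/\Phi(\cG_F)$, we have
$[H,\Omega]\subset\Phi(H)$.  Let $\widetilde H$ be the preimage of $H$
in $\cF_s$.  Then $[x_i,y_j]\in D\,\Phi(\widetilde H)$ for all $i,j$.
The image of $\Phi(\widetilde H)$ in $\overline\cF$ is $\bigwedge^2V$.
Hence
\[
 x_i\wedge y_j\in\overline D+\textstyle\bigwedge^2V.
\]
These $u(s-u)$ elements are linearly independent modulo
$\bigwedge^2V$, which proves the second inequality.
\end{proof}

\subsection{A lower bound for the order}

\begin{proposition}\label{prop:obstruction}
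If $G$ is asymmetric and $d\geq4m+7$, then
\[
 \log_p|G|\geq\ell_c(d-2m)-3\binom c2d^{c-1}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:two-inequalities} and \eqref{eq:few-relations} give
$u\geq2m+7$ and
\[
 (u-2)(s-u)\leq2u+2m.
\]
If $s-u\geq3$, this would force $u\leq2m+6$.  Hence $s\leq u+2\leq d+2$,
and
\[
 h^2(\Omega)\leq2d+4+2m\leq3d.
\]

In the notation of \eqref{eq:presentation}, let $\Omega'$ be the
quotient of $\Omega$ by the normal closure of the $y_j$.  It is the
quotient of the free pro-$p$ group $\cF_u$ on $x_1,\ldots,x_u$ by at
most $3d$ relations, all in $\Phi(\cF_u)$.  As the $x_i$ map into $H$,
the map $\cG_F\to\Omega'$ is surjective.  So $G$ surjects onto
$\Omega'/P_{c+1}(\Omega')$, and it suffices to bound the order of this
group from below.

Let $A$ be the free associative algebra
$\Fp\langle X_1,\ldots,X_u\rangle$ modulo all terms of degree greater
than $c$.  Consider the Magnus map $\cF_u\to A^\times$, given by
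$x_i\mapsto1+X_i$.  Each defining relation of $\Omega'$ maps to an
element $1+f$, where $f$ has no terms of degree less than two.  Let $J$
be the two-sided ideal generated by these $f$.  It is spanned by the
products $afb$, where $a$ and $b$ are monomials of total degree at most
$c-2$.  Therefore
\[
 \dim J\leq3d\sum_{i=0}^{c-2}(i+1)u^i\leq3\binom c2d^{c-1}.
\]

The Magnus map sends $P_i(\cF_u)$ to elements congruent to $1$ modulo
terms of degree at least $i$.  It thus induces a homomorphism
\[
 \Omega'/P_{c+1}(\Omega')\longrightarrow(A/J)^\times.
\]
The $c$th term of the lower central series of $\cF_u$ maps onto
$1+L\subset A^\times$, where $L$ is the space of homogeneous Lie
elements of degree $c$.  This space has dimension $\ell_c(u)$.  The
image of $1+L$ in $(A/J)^\times$ has order at least
$p^{\ell_c(u)-\dim J}$.  Since $u\geq d-2m$, the proposition follows.
\end{proof}

\section{Minkowski units with congruence conditions}\label{sec:units}

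We turn to the realization theorem.  In this section and the next, $k$
is a number field with $p\nmid h(k)$ and $\mu_p\not\subset k$, and $S$
is a tame set for which
\[
 K=k_S
\]
is finite over $k$.  Put $Q=\Gal(K/k)$.  Let $\fm$ be the product of
the primes of $K$ above $S$, and put
\[
 E=\{x\in\cO_K^\times:x\equiv1\ (\mathrm{mod}\ \fm)\}.
\]
The field $K$ has no nontrivial abelian $p$-extension unramified
outside $S$.  Hence the ray class group $\Cl_\fm(K)$ has order prime to
$p$.

\subsection{Norms of units}

The following estimate is a ramified analogue of the count of Minkowski
units in \cite[Fact~5]{HMR}.

\begin{lemma}\label{lem:norms}
The image of $\Nm_{K/k}E$ in $\cO_k^\times/\cO_k^{\times p}$ has
dimension at least
\[
 r(k)-|S|-h^2(Q)+h^1(Q).
\]
\end{lemma}

\begin{proof}
Let $C_K$ be the id\`ele class group.  Let $J_\fm$ be the group of
id\`eles of $K$ which are units at all finite primes and principal units
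at the primes dividing $\fm$.  We have an exact sequence of $Q$-modules
\[
 1\longrightarrow E\longrightarrow J_\fm\longrightarrow C_K
 \longrightarrow\Cl_\fm(K)\longrightarrow1.
\]

Each local factor of $J_\fm$ is cohomologically trivial for its
decomposition group.  At a prime dividing $\fm$, the factor is a
pro-$\ell$ group with $\ell\neq p$.  At any other finite prime, it is
the unit group of an unramified extension.  At infinity the
decomposition group is trivial.  By Shapiro's lemma the Tate cohomology
of $J_\fm$ vanishes.  So does that of $\Cl_\fm(K)$, whose order is prime
to $p$.  Tate's theorem for the id\`ele class group \cite{Tate} now gives
\[
 E^Q/\Nm_{K/k}E=\widehat H^0(Q,E)
 \simeq\widehat H^{-1}(Q,C_K)
 \simeq\widehat H^{-3}(Q,\Z)=H_2(Q,\Z).
\]
By Lemma~\ref{lem:finite-groups}, this group has $h^2(Q)-h^1(Q)$
generators.  The group $\cO_k^\times/E^Q$ embeds in
$\prod_{v\in S}(\cO_k/v)^\times$, so it needs at most $|S|$ generators.
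Hence $\cO_k^\times/\Nm_{K/k}E$ needs at most $|S|+h^2(Q)-h^1(Q)$
generators.  Since $\cO_k^\times/\cO_k^{\times p}$ has dimension $r(k)$,
the lemma follows.
\end{proof}

\subsection{A residue map with large image}

Let $R$ and $U$ be as in \eqref{eq:R-and-U}, and put
$T_Q=\sum_{g\in Q}g$.  The ring $R$ is local and self-injective, and its
socle is generated by $pT_Q$.  Its maximal ideal $\fr$ has index $p$.
As a left ideal, $\fr$ is generated by $p$ and the elements $g-1$, with
$g$ in a minimal generating set of $Q$.

The map constructed below has two tasks.  Its values on the $S$-units
of $k$ will solve an embedding problem, and its values on $E$ will
exclude any further extension.  Sending Minkowski units to generators
of the augmentation ideal is a device of \cite[Section~3]{HMR}.
Altering a given map only on a free summand follows
\cite[Proposition~3.4]{Kim}.

\begin{proposition}\label{prop:residue-map}
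Assume that
\begin{equation}\label{eq:step-rank}
 r(k)\geq|S|+h^2(Q)+2.
\end{equation}
For every homomorphism $\kappa:\cO_{k,S}^\times\to\Fp$ there is an
$R$-linear map $\lambda:U\to R$ such that
\begin{enumerate}
\item $\lambda(x)\equiv\kappa(x)T_Q\pmod p$ for all
$x\in\cO_{k,S}^\times$;
\item $\lambda(E)\supset\fr$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\mu_p\not\subset K$, the module $U$ is free over $\Z/p^2\Z$, and
$p$th roots in $K$ are unique.  In particular, an element of $k$ which
is a $p$th power in $K$ is one in $k$.  Thus
$\cO_{k,S}^\times/\cO_{k,S}^{\times p}$ embeds in $U/pU$.  We may
therefore choose a homomorphism $f:U\to\Z/p^2\Z$ which agrees with
$\kappa$ modulo $p$ on $\cO_{k,S}^\times$.  The $R$-linear map
\[
 \lambda_0(x)=\sum_{g\in Q}f(g^{-1}x)g
\]
satisfies (1).

Put $t=h^1(Q)+1$.  By Lemma~\ref{lem:norms} and \eqref{eq:step-rank},
the image of $\Nm_{K/k}E$ in $\cO_k^\times/\cO_k^{\times p}$ has
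dimension at least $t+1$.  So there are $\eta_1,\ldots,\eta_t\in E$
whose norms are independent modulo $p$th powers and satisfy
\begin{equation}\label{eq:kappa-vanishes}
 \kappa(\Nm_{K/k}\eta_i)=0\qquad(1\leq i\leq t).
\end{equation}

We claim that the map $R^t\to U$ defined by the $\eta_i$ is injective.
Otherwise its kernel contains a nonzero element
$pT_Q(b_1,\ldots,b_t)$ of the socle, with integers $b_i$ not all
divisible by $p$.  The $p$th power of
$\prod_i(\Nm_{K/k}\eta_i)^{b_i}$ is then a $p^2$th power in $K$.  By
uniqueness of $p$th roots, this product is a $p$th power in $K$, and
hence in $k$.  This contradicts the choice of the $\eta_i$.

Since $R$ is self-injective, the claim gives a decomposition
\[
 U=R\eta_1\oplus\cdots\oplus R\eta_t\oplus U'
\]
in which each $R\eta_i$ is free.  Let $a_1,\ldots,a_t$ generate $\fr$ as
a left ideal.  Define $\lambda$ by $\lambda(\eta_i)=a_i$ and
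$\lambda=\lambda_0$ on $U'$.  As $E$ is $Q$-stable, (2) holds.

Let $x\in\cO_{k,S}^\times$.  Its component in $R\eta_i$ is
$Q$-invariant, and so is a multiple of $T_Q\eta_i$.  We have
$\lambda(T_Q\eta_i)=T_Qa_i\equiv0\pmod p$.  Also
$\lambda_0(T_Q\eta_i)\equiv0\pmod p$, by \eqref{eq:kappa-vanishes} and
property (1) for $\lambda_0$.  Hence
$\lambda(x)\equiv\lambda_0(x)\pmod p$, and $\lambda$ satisfies (1).
\end{proof}

\section{The one-prime construction}\label{sec:construction}

We keep the notation of Section~\ref{sec:units} and write
$\rho:\Gal_k\to Q$ for the natural surjection.

\begin{proposition}[Adding one prime]\label{prop:step}
Let
\[
 1\longrightarrow Z\longrightarrow Q'\longrightarrow Q\longrightarrow1
\]
be an extension with $|Z|=p$.  For each $v\in S$, let
$\varphi_v:\Gal_{k_v}\to Q'$ be a lift of $\rho|_{\Gal_{k_v}}$.  Assume
\eqref{eq:step-rank}, and let $N\geq2$.  Then there are a prime
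$q\notin S$ with $\Nm q\equiv1\pmod{p^N}$ and a lift
$\rho':\Gal_k\to Q'$ of $\rho$ such that
\begin{enumerate}
\item $\rho'|_{\Gal_{k_v}}=\varphi_v$ for all $v\in S$;
\item the decomposition and inertia groups at $q$ both have image $Z$;
\item $\rho'$ induces an isomorphism $G_{k,S\cup\{q\}}\simeq Q'$.
\end{enumerate}
\end{proposition}

\begin{proof}
The subgroup $Z$ is central, and we identify it with $\Fp$.  At a finite
prime $v\notin S$ the map $\rho$ is unramified, so it has an unramified
lift $\varphi_v$.  At an infinite place it is trivial.  The obstruction
in $H^2(k,\Fp)$ to lifting $\rho$ therefore vanishes at every place.
This group embeds by restriction in the Brauer group of $k(\mu_p)$.  By
the Brauer--Hasse--Noether theorem the obstruction is zero, and $\rho$
has a lift $\widetilde\rho:\Gal_k\to Q'$.

Let $S'\supset S$ be a finite set of finite primes outside which
$\widetilde\rho$ is unramified.  For $v\in S'$, write
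\[
 \varphi_v=\chi_v\cdot\widetilde\rho|_{\Gal_{k_v}},
 \qquad \chi_v:\Gal_{k_v}\longrightarrow Z.
\]
We view $\chi_v$ as a character of $k_v^\times$ by local reciprocity,
and define
\[
 \kappa(x)=-\sum_{v\in S'}\chi_v(x)
 \qquad(x\in\cO_{k,S}^\times).
\]
Let $\lambda$ be given by Proposition~\ref{prop:residue-map}.  Apply
Lemma~\ref{lem:chebotarev} to $\lambda$, choosing $q\notin S'$.  The
primes $q$ and $\fq$ have the same residue field.  So the reduction of
$\log_\fq$ modulo $p$ is a surjection
$\chi_q:\cO_{k_q}^\times\to\Fp$.  Comparing coefficients of $1$ in
\eqref{eq:residue-map} and in Proposition~\ref{prop:residue-map}(1), we
find
\begin{equation}\label{eq:reciprocity}
 \chi_q(x)+\sum_{v\in S'}\chi_v(x)=0
 \qquad(x\in\cO_{k,S}^\times).
\end{equation}

Let $J_S$ be the group of id\`eles of $k$ which are units at all finite
primes outside $S$.  By \eqref{eq:reciprocity}, the character
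\[
 (x_v)\longmapsto\chi_q(x_q)+\sum_{v\in S'}\chi_v(x_v)
\]
of $J_S$ factors through $J_S/\cO_{k,S}^\times$.  This is an open
subgroup of the id\`ele class group, and its index divides $h(k)$.  Since
$p\nmid h(k)$, the character extends to the id\`ele class group.  We
obtain $\chi:\Gal_k\to Z$, and we put
\[
 \rho'=\chi\cdot\widetilde\rho.
\]

At $v\in S$ the character $\chi$ restricts to $\chi_v$, which gives (1).
At $v\in S'\setminus S$ it agrees with $\chi_v$ on inertia, so $\rho'$
is unramified there.  Outside $S'\cup\{q\}$ both factors of $\rho'$ are
unramified.  The prime $q$ splits completely in $K$, so its
decomposition group maps into $Z$.  At $q$ the character $\chi$ is
ramified and $\widetilde\rho$ is not.  This gives (2), and shows that
$\rho'$ induces a surjection
\begin{equation}\label{eq:surjection}
 G_{k,S\cup\{q\}}\longrightarrow Q'.
\end{equation}

To prove (3), we show that $X=\Gal(k_{S\cup\{q\}}/K)$ has order at most
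$p$.  All ramification is tame, so $X^{\mathrm{ab}}$ is the $p$-part of
$\Cl_{\fm q}(K)$.  Consider the exact sequence
\[
 E\longrightarrow(\cO_K/q\cO_K)^\times\longrightarrow
 \Cl_{\fm q}(K)\longrightarrow\Cl_\fm(K)\longrightarrow1.
\]
The last group has order prime to $p$.  Since $q$ splits completely,
the formula in \eqref{eq:residue-map} identifies
$(\cO_K/q\cO_K)^\times$ modulo $p^2$th powers with $R$.  Hence
\[
 X^{\mathrm{ab}}/p^2X^{\mathrm{ab}}\simeq R/\lambda(E).
\]
By Proposition~\ref{prop:residue-map}(2), this group has order at most
$p$.  Therefore $|X^{\mathrm{ab}}|\leq p$.  A pro-$p$ group with cyclic
abelianization is procyclic, so $|X|\leq p$ and \eqref{eq:surjection} is
an isomorphism.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

The construction also determines the inertia groups.  The following
statement contains Theorem~\ref{thm:tame}.

\begin{theorem}\label{thm:tame-precise}
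Let $k$ be a number field with $p\nmid h(k)$, $\mu_p\not\subset k$ and
$r(k)>\binom{n+1}{2}$.  Let $\Gamma$ be a group of order $p^n$ with a
chief series
\[
 \Gamma=\Gamma_0\supset\Gamma_1\supset\cdots\supset\Gamma_n=1,
\]
and choose $g_j\in\Gamma_{j-1}\setminus\Gamma_j$ for $1\leq j\leq n$.
There are a tame set $S=\{q_1,\ldots,q_n\}$ and an isomorphism
$G_{k,S}\simeq\Gamma$ under which the decomposition and inertia groups
at $q_j$ are conjugate to $\langle g_j\rangle$.
\end{theorem}

\begin{proof}
Put $N=\max(n,2)$.  Suppose that $\Nm q\equiv1\pmod{p^N}$.  The maximal
pro-$p$ quotient of $\Gal_{k_q}$ has the presentation
\begin{equation}\label{eq:local-presentation}
 \langle\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^{\Nm q}\rangle,
\end{equation}
where $\tau$ is any generator of inertia and $\sigma$ is any Frobenius
lift.

By induction on $j$, we find a set $S_j=\{q_1,\ldots,q_j\}$ of such
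primes, generators $\sigma_i,\tau_i$ at each $q_i$, and an isomorphism
\[
 \rho_j:G_{k,S_j}\longrightarrow\Gamma/\Gamma_j
\]
such that
\[
 \rho_j(\sigma_i)=1,\qquad\rho_j(\tau_i)=g_i\Gamma_j
 \qquad(1\leq i\leq j).
\]
For $j=0$ both groups are trivial, because $p\nmid h(k)$.

Let $j<n$, and put $Q=\Gamma/\Gamma_j$ and $Q'=\Gamma/\Gamma_{j+1}$.
We have $g_i^{\Nm q_i}=g_i$.  By \eqref{eq:local-presentation}, the
assignment $\sigma_i\mapsto1$, $\tau_i\mapsto g_i\Gamma_{j+1}$ defines a
local lift of $\rho_j$ to $Q'$ at $q_i$.  Lemma~\ref{lem:finite-groups}
gives
\[
 |S_j|+h^2(Q)+2\leq(n-1)+\binom n2+2=\binom{n+1}{2}+1\leq r(k).
\]
Proposition~\ref{prop:step} now provides a prime $q_{j+1}$ and an
isomorphism $\rho_{j+1}$ with the required values at
$q_1,\ldots,q_j$.  At $q_{j+1}$, the decomposition and inertia groups
both map onto $\Gamma_j/\Gamma_{j+1}$.  So we can choose a generator
$\tau_{j+1}$ of inertia which maps to $g_{j+1}\Gamma_{j+1}$.  Multiplying
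a Frobenius lift by a power of $\tau_{j+1}$, we get $\sigma_{j+1}$ with
trivial image.  The case $j=n$ is the theorem.
\end{proof}

\begin{corollary}\label{cor:relative}
Let $G$ and $\Delta$ be finite $p$-groups such that the exponent of $G$
divides that of $\Delta$, and write $|G\times\Delta|=p^n$.  If $k$
satisfies the hypotheses of Theorem~\ref{thm:tame-precise}, then there
is a tamely ramified Galois extension $F/k$ with
\[
 \Gal(F/k)\simeq\Delta,\qquad\cG_F\simeq G.
\]
\end{corollary}

\begin{proof}
Let $G=G_0\supset\cdots\supset G_a=1$ be a chief series, and let
$\delta\in\Delta$ have maximal order.  Give $\Gamma=G\times\Delta$ a
chief series which begins with the groups $G_j\times\Delta$ and
continues inside $\Delta$.  For $j\leq a$ take $g_j=(x_j,\delta)$ with
$x_j\in G_{j-1}\setminus G_j$.  For $j>a$, the element $g_j$ lies in
$\Delta$.  The order of $x_j$ divides that of $\delta$, so in both cases
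\begin{equation}\label{eq:transverse}
 \langle g_j\rangle\cap G=1.
\end{equation}

Choose $S$ by Theorem~\ref{thm:tame-precise}, and let $F\subset k_S$ be
the fixed field of the normal subgroup $G$.  By \eqref{eq:transverse},
the extension $k_S/F$ is unramified.  Conversely, $\Lp(F)$ is a Galois
pro-$p$ extension of $k$ unramified outside $S$, so it lies in $k_S$.
Hence $\Lp(F)=k_S$ and $\cG_F\simeq G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $c\geq2$ and $m\geq1$.  By Proposition~\ref{prop:obstruction} and
Witt's formula, there is a constant $B=B(c,m)>0$ such that, for
$d\geq4m+7$, every asymmetric group $G\in\cA_m(d,c)$ satisfies
\[
 \log_p|G|\geq\frac{d^c}{c}-Bd^{c-1}.
\]
So $\cA_m(d,c)$ contains none of the groups counted in the first
assertion of Lemma~\ref{lem:counting}.  This proves the limit in (1).
A group in $\cA(d,c)$ which is the tower group of a Galois number field
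belongs to $\cA_1(d,c)$, and the rest of (1) follows.

For (2), let $G$ have order $p^n$ and exponent $p^e$.  Let $k$ be a
layer of the cyclotomic $\Z_p$-extension of $\Q$ with
\[
 [k:\Q]>\binom{n+e+1}{2}+1.
\]
This field is cyclic and totally real.  Only one prime ramifies in the
$p$-extension $k/\Q$, so $p\nmid h(k)$ by
\cite[Theorem~10.4]{Washington}.  Since $r(k)=[k:\Q]-1$,
Corollary~\ref{cor:relative} applies with $\Delta=\Z/p^e\Z$.
\end{proof}

For finite towers the obstruction persists when the number of
generators is fixed and the $p$-class grows.

\begin{corollary}\label{cor:fixed-rank}
Suppose that $F$ is Galois over a subfield of degree at most $m$, and
that $\cG_F$ is finite and asymmetric.  Then
\[
 h^1(\cG_F)<2m+4+\sqrt{8m+16}.
\]
Consequently, for fixed $d\geq11$, the proportion of groups in
$\cA(d,c)$ which are $p$-class tower groups of Galois number fields
tends to zero as $c\to\infty$.
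\end{corollary}

\begin{proof}
Use the notation of Section~\ref{sec:obstruction}, with $c$ so large
that $G=\cG_F$.  The group $\Omega$ is finite by
Lemma~\ref{lem:tame-quotient}.  If it is nontrivial, the
Golod--Shafarevich inequality $h^2(\Omega)>s^2/4$
\cite[Chapter~7]{Koch} and \eqref{eq:few-relations} give
\[
 s<4+\sqrt{8m+16}.
\]
This also holds when $s=0$.  By Lemma~\ref{lem:two-inequalities} we
have $h^1(\cG_F)\leq s+2m$, which proves the bound.  For $m=1$ the
bound is less than $11$, and the second assertion of
Lemma~\ref{lem:counting} gives the last statement.
\end{proof}

\section{Application: tame Galois groups of a fixed field}
\label{sec:application}

Let $k$ be a number field with $p\nmid h(k)$ and $\mu_p\not\subset k$.
Define $\nu_p(k)$ to be the supremum of the integers $n\geq0$ such that
every $p$-group of order at most $p^n$ is isomorphic to $G_{k,S}$ for
some tame set $S$.  The unit rank determines this number up to a
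bounded error.

\begin{theorem}\label{thm:sharp}
With these hypotheses,
\[
 \sqrt{2r(k)}-2<\nu_p(k)\leq\sqrt{2r(k)}+1.
\]
\end{theorem}

\begin{proof}
The group $(\Z/p\Z)^n$ has $h^1=n$ and $h^2=\binom{n+1}{2}$.  If it is
isomorphic to $G_{k,S}$ with $S$ tame, then Lemma~\ref{lem:shafarevich}
gives
\[
 \binom n2\leq r(k).
\]
For $n\geq1$ this implies $(n-1)^2\leq2r(k)$.  So $\nu=\nu_p(k)$ is
finite and satisfies the upper bound.

By definition, some group of order $p^{\nu+1}$ is not of the form
$G_{k,S}$ with $S$ tame.  Theorem~\ref{thm:tame} then forces
\[
 r(k)\leq\binom{\nu+2}{2}<\frac{(\nu+2)^2}{2},
\]
which is the lower bound.
\end{proof}

\end{document}
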